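\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\M{{\rm M}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\aug}{aug}

\title[Cup Products and Sums of Squares]{Cup Products and Sums of Squares in Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

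\begin{document}

\begin{abstract}
In this paper we give an exact Positivstellensatz for archimedean $*$-algebras, in which cocycles in ordinary representations take the place of the real closed representations of Netzer and Thom. We use it to extend their theorems on interior points and property (T), as well as Ozawa's criterion, from degree one to every degree $n$. The cone of sums of squares attached to the $n$-th differential of a group $\Gamma$ has an interior point if and only if $H_{2n-1}(\Gamma,\C)=0$. The element $\Delta^2-\epsilon\Delta$ is a sum of squares for some $\epsilon>0$ if and only if every nonzero unitary cohomology class of degree $n$ has nonzero cup square. For $n\geq 2$ a spectral gap does not suffice. We finally show that the group ring of every infinite Kazhdan group contains an element which is positive in all unitary representations but is not a sum of squares.
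\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article applies homological algebra to a basic problem of non-commutative real algebraic geometry: which hermitian elements of a $*$-algebra $A$ lie in the cone $\Sigma^2A$ of sums of hermitian squares? In a group algebra, an element that is positive semidefinite in all unitary representations becomes a sum of squares after adding any $\epsilon>0$. Netzer and Thom removed the $\epsilon$ by admitting \emph{generalized representations}, defined over real closed extension fields of $\R$. In a real reduced unital $*$-algebra, positivity in all of these characterizes $\Sigma^2A$ \cite[Theorem 3.12]{NT}.

Their principal application concerns the augmentation ideal $\omega(\Gamma)$ of a finitely generated group. The sums of squares in $\omega(\Gamma)$ have an interior point exactly when $H_1(\Gamma,\C)=0$, and the Laplace operator $\Delta$ is then such a point \cite[Theorem 4.11]{NT}. Property (T) makes $\Delta$ an interior point for the $\ell^1$-norm, and they prove the converse when $H_2(\Gamma,\C)=0$ \cite[Theorem 5.5]{NT}. Building on this, Ozawa \cite{Oz1} showed that property (T) holds if and only if $\Delta^2-\epsilon\Delta$ is a sum of squares for some $\epsilon>0$.

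In higher degrees less has been known. Bader and Nowak \cite{BN} characterized vanishing of unitary cohomology, together with reducedness in the next degree, by a sum of squares certificate for the invertibility of the full Laplacian. Reducedness alone corresponds to a spectral gap, that is, to positivity of the higher analogue of $\Delta^2-\epsilon\Delta$ in all representations. Our first main result says exactly when this element is a sum of squares, and carries both interior point theorems to all degrees (Theorems \ref{interior} and \ref{gap}).

\begin{theorem*}
Let $\Gamma$ be of type ${\rm FP}_n$ over $\C$, $n\geq1$. Let $D$ be the matrix of the $n$-th differential in a free resolution of $\C$, and $\Delta=D^*D$. Let $X$ be the space of square matrices over $\C[\Gamma]$ that are divisible by $D$ on the right and by $D^*$ on the left.
\begin{enumerate}
\item The sums of squares in $X$ span a subspace $X_0$ with $X/X_0\cong H_{2n-1}(\Gamma,\C)$. In the hermitian part of $X_0$ they have $\Delta$ as an interior point.
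\item The following are equivalent: $\Delta$ is an interior point there for the $C^*$-norm; $\Delta^2-\epsilon\Delta$ is a sum of squares for some $\epsilon>0$; the cup square $\bar\alpha\cup\alpha\in H^{2n}(\Gamma,\C)$ is nonzero for every nonzero class $\alpha$ of degree $n$ with unitary coefficients.
\end{enumerate}
\end{theorem*}

The constants we obtain in (2) are optimal. For odd $n$, the last condition means that the unitary cohomology in degree $n$ vanishes. For $n=1$ we have $X=\omega(\Gamma)$, and we recover the results above, with no assumption on $H_2(\Gamma,\C)$. For each $n\geq2$ there are groups where $\Delta$ has a spectral gap and Ozawa's certificate does not exist (Example \ref{building}).

Our second main result concerns the question, raised in \cite[Section 6]{NT} and \cite[Problem 5]{SS}, of when ordinary unitary representations already characterize $\Sigma^2\C[\Gamma]$. They do for $\Z^2$ \cite{Sch2} and for virtually free groups (see \cite{JKLM} and the references there). They do not for $\Z^3$ \cite{Ru,Sch1} or for $F_2\times F_2$ \cite{MSZ}, and Ozawa \cite{Oz2} found inequalities related to the Heisenberg group that have no sum of squares proof. All of these negative examples contain $\Z^2$. We prove the following (Theorem \ref{kazhdan}).

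\begin{theorem*}
If $\Gamma$ contains an infinite subgroup with property (T), then some element of $\Z[\Gamma]$ is positive semidefinite in every unitary representation and does not lie in $\Sigma^2\C[\Gamma]$.
\end{theorem*}

So for a Kazhdan group, the field extension in the Positivstellensatz of \cite{NT} can be dropped only if the group is finite. The element is explicit, and a single infinitesimal detects it. In Section \ref{three} we extend the obstruction $\Z^3$ to products of three infinite finitely generated groups and to groups with large normal subgroups.

The common tool is an elementary Positivstellensatz, proved in Section \ref{general}. Its ingredients have predecessors. Order units in ideals were used in the commutative case in \cite{BSS}, and they are produced by maps $h\mapsto D^*hD$ in \cite{MN}. Non-membership in the square of a real ideal is the obstruction used in \cite{Be}. In degree one, the cohomological obstruction to integrating a cocycle to a functional is studied in \cite{FGT}.

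\section{A Positivstellensatz with Cocycles}\label{general}

In this section $A$ is a unital complex $*$-algebra which is \emph{archimedean}: for each $a\in A$ we have $c-a^*a\in\Sigma^2A$ for some $c\in\R$. Group algebras have this property \cite[Lemma 4.1]{NT}. It implies that $1$ is an interior point of $\Sigma^2\M_k(A)$ in the space $\M_k(A)^h$ of hermitian matrices. Interior points are meant in the algebraic sense unless a norm is named.

A \emph{representation} is a unital $*$-representation on a Hilbert space $H$, and we omit it from the notation. A hermitian matrix over $A$ is \emph{positive} if it is positive semidefinite in every representation, and $\|a\|$ is the supremum of the norms of $a$ in all representations. A positive matrix that has trivial kernel in every representation is bounded below by some $\delta>0$. Indeed, otherwise a state vanishes on it, and the GNS-construction gives a vector in its kernel.

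Elements of the left module $A^k$ are rows, and elements of $H^k$ are columns. For a submodule $L\subset A^k$ we define subsets of $\M_k(A)$ by
\begin{align*}
\Sigma^2L&=\Big\{\sum_i x_i^*x_i\mid x_i\in L\Big\},\\
L^*L&={\rm span}_\C\{y^*x\mid x,y\in L\},\\
X(L)&=\{a\mid \text{all rows of $a$ and of $a^*$ lie in $L$}\}.
\end{align*}
Thus $\Sigma^2L\subset L^*L\subset X(L)$, and $\Sigma^2L$ spans $L^*L$ by polarization.

We call a module \emph{unitary} if it is isomorphic to a submodule, not necessarily closed, of a representation. So $A^k/L$ is unitary if and only if $L=\{x\mid x\xi=0\}$ for some $H$ and $\xi\in H^k$. For a left module $M$, let $M^*$ be the conjugate space with the right action $m^*a=(a^*m)^*$.

\begin{lemma}\label{face}
Let $M=A^k/L$. Then $X(L)/L^*L\cong\Tor_1^A(M^*,M)$. If $M$ is unitary, then $X(L)\cap\Sigma^2\M_k(A)=\Sigma^2L$.
\end{lemma}
\begin{proof}
The group $\Tor_1^A(M^*,M)$ is the kernel of $M^*\otimes_AL\to M^*\otimes_AA^k$. The source is the space of matrices with rows in $L$, modulo $L^*L$. The target is $\M_k(A)$ modulo the matrices whose adjoint has rows in $L$. This gives the first claim.

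Let $L$ be the annihilator of $\xi\in H^k$. If $a=\sum x_i^*x_i\in X(L)$, then $\sum\|x_i\xi\|^2=\langle a\xi,\xi\rangle=0$, so all $x_i$ lie in $L$.
\end{proof}

Now let $L=A^mb$ be generated by the rows of an $m\times k$ matrix $b$. Then $L^*L=b^*\M_m(A)b$ and $\Sigma^2L=b^*(\Sigma^2\M_m(A))b$.

\begin{definition}
A vector $\zeta\in H^m$ is a \emph{cocycle} for $b$ if $r\zeta=0$ for all $r\in A^m$ with $rb=0$. It is \emph{isotropic} if $\langle h\zeta,\zeta\rangle=0$ for all $h\in\M_m(A)$ with $b^*hb=0$. In that case we define
$$\psi_\zeta\colon L^*L\to\C,\qquad \psi_\zeta(b^*hb)=\langle h\zeta,\zeta\rangle.$$
\end{definition}

Taking $h=r^*r$ shows that isotropic vectors are cocycles. Every \emph{coboundary} $\zeta=b\eta$ is isotropic, with $\psi_\zeta(a)=\langle a\eta,\eta\rangle$. So coboundaries test ordinary positivity, and the other isotropic cocycles provide additional tests.

\begin{theorem}\label{psatz}
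Let $L=A^mb$. Then $b^*b$ is an interior point of $\Sigma^2L$ in $(L^*L)^h$. The linear functionals on $(L^*L)^h$ that are nonnegative on $\Sigma^2L$ are exactly the $\psi_\zeta$. An element $a\in(L^*L)^h$ is an interior point of $\Sigma^2L$ if and only if $\psi_\zeta(a)>0$ for all isotropic $\zeta\neq0$, in all representations.
\end{theorem}
\begin{proof}
The map $h\mapsto b^*hb$ sends $\M_m(A)^h$ onto $(L^*L)^h$ and $\Sigma^2\M_m(A)$ onto $\Sigma^2L$. Hence it sends the interior point $1$ to an interior point.

Each $\psi_\zeta$ is nonnegative on $\Sigma^2L$. Conversely, let $\psi$ be nonnegative on $\Sigma^2L$, and extend it $\C$-linearly. Then $\langle x,y\rangle=\psi(b^*y^*xb)$ is a positive semidefinite form on $A^m$. Left multiplication is bounded because $A$ is archimedean, so the separated completion $H$ is a representation. The classes of the standard basis vectors form a column $\zeta\in H^m$ with $\langle h\zeta,\zeta\rangle=\psi(b^*hb)$ for all $h$. So $\zeta$ is isotropic and $\psi=\psi_\zeta$.

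Since the cone has an interior point, the Hahn--Banach theorem shows that $a$ is interior if and only if every nonzero nonnegative functional is strictly positive at $a$. Finally, $\psi_\zeta(b^*b)=\|\zeta\|^2$, so $\psi_\zeta\neq0$ if and only if $\zeta\neq0$.
\end{proof}

This gives an exact criterion that needs neither real reducedness nor a field extension.

\begin{corollary}
A hermitian matrix $a$ is a sum of squares if and only if it can be written as $a=b^*hb$, where $\langle h\zeta,\zeta\rangle>0$ for all $\zeta\neq0$ that are isotropic for $b$.
\end{corollary}
\begin{proof}
Sufficiency is Theorem \ref{psatz}. For necessity write $a=b^*b$ and take $h=1$.
\end{proof}

When $A^k/L$ is unitary, we have met two obstructions for $a\in X(L)^h$ to be a sum of squares: a nonzero class in $\Tor_1$, and a negative value of some $\psi_\zeta$. Both yield explicit generalized representations. Let $\mathbf R$ be the real closure of $\R(t)$, with $t$ a positive infinitesimal.

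\begin{proposition}\label{infinitesimal}
Assume that $A$ has a faithful positive functional $\tau$, that $L=A^mb$, and that $A^k/L$ is unitary. Let $a\in X(L)^h$. If $a\notin L^*L$, or if $\psi_\zeta(a)<0$ for some isotropic $\zeta$, then $a$ fails to be positive semidefinite in a generalized representation over $\mathbf R$.
\end{proposition}
\begin{proof}
In both cases there is a hermitian functional $\psi$ on $\M_k(A)$ with $\psi\geq0$ on $\Sigma^2L$ and $\psi(a)<0$. Let $L$ be the annihilator of $\xi\in H^k$, and put
$$\varphi(h)=\langle h\xi,\xi\rangle+t^2\psi(h)+t^3\sum_i\tau(h_{ii}).$$
Then $\varphi(a)<0$. On a finite-dimensional subspace $V=V_0\oplus(V\cap L)$ of $A^k$, the form $\varphi(y^*x)$ has Gram matrix
$$\begin{pmatrix}G_0+O(t^2)&O(t^2)\\O(t^2)&t^2G_1+t^3G_2\end{pmatrix},$$
where $G_0,G_2$ are positive definite and $G_1$ is positive semidefinite. The upper left block and its Schur complement $t^2G_1+t^3(G_2+O(t))$ are positive definite. So $\varphi$ defines an inner product on $\mathbf R[i]\otimes_\C A^k$, and left multiplication is the required representation.
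\end{proof}

\section{Interior Points and Group Homology}\label{homology}

From now on $A=\C[\Gamma]$, with augmentation $\aug\colon A\to\C$. Every submodule of $A^k$ is unitary, since $A\subset\ell^2(\Gamma)$. We refer to \cite{Br} for group cohomology.

In this section and the next we fix $n\geq1$ and a free resolution $F_\bullet\to\C$ by left $A$-modules, with $F_0=A$ and $F_1,\dots,F_n$ of finite rank. Such a resolution exists precisely when $\Gamma$ is of type ${\rm FP}_n$ over $\C$. We write the differential from $F_n=A^m$ to $F_{n-1}=A^k$ as $x\mapsto xD$, and put
$$\Delta=D^*D,\qquad L=A^mD,\qquad X=X(L).$$
The space $H^n(\Gamma,H)$ is the quotient of the cocycles for $D$ by the coboundaries.

For $n=1$ we take for $D$ the column $(s-1)_{s\in S}$, where $S$ is a finite generating set. Then $L=X=\omega(\Gamma)$, $L^*L=\omega(\Gamma)^2$, and $\Delta$ is
$$\Delta_S=\sum_{s\in S}(s-1)^*(s-1).$$

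\begin{theorem}\label{interior}
The sums of squares in $X$ form the cone $\Sigma^2L$, which has $\Delta$ as an interior point in $(L^*L)^h$, and
$$X/L^*L\cong H_{2n-1}(\Gamma,\C).$$
In particular, this cone has an interior point in $X^h$ if and only if $H_{2n-1}(\Gamma,\C)=0$.
\end{theorem}
\begin{proof}
The module $M=A^k/L$ equals $\C$ if $n=1$, and embeds in $F_{n-2}$ otherwise. So it is unitary, and Lemma \ref{face} and Theorem \ref{psatz} apply. Since $M$ is an $(n-1)$-st syzygy of $\C$, shifting dimensions $n-1$ times in each variable gives $\Tor_1^A(M^*,M)\cong\Tor_{2n-1}^A(\C,\C)$.
\end{proof}

We next identify the isotropic cocycles. A class $\alpha\in H^n(\Gamma,H)$ has a conjugate $\bar\alpha\in H^n(\Gamma,\bar H)$. The inner product is an invariant pairing $\bar H\otimes H\to\C$, and with it we form the \emph{cup square}
$$\sq(\alpha)=\bar\alpha\cup\alpha\in H^{2n}(\Gamma,\C)=\Hom_\C(H_{2n}(\Gamma,\C),\C).$$

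\begin{proposition}\label{cup}
For each $h\in\M_m(A)$ with $D^*hD=0$ there is a class $z\in H_{2n}(\Gamma,\C)$ such that
$$\sq([\zeta])(z)=\langle h\zeta,\zeta\rangle$$
for all cocycles $\zeta$ in all representations. Conversely, for each $z$ there is such an $h$. Hence a cocycle is isotropic if and only if the cup square of its class vanishes.
\end{proposition}
\begin{proof}
The complex $\bar F_\bullet\otimes_\C F_\bullet$, with the diagonal action, is a free resolution of $\C$. Its coinvariants form the double complex $T_{p,q}=F_p^*\otimes_AF_q$, whose total homology is therefore $H_*(\Gamma,\C)$. Let $\partial'$ and $\partial''$ be the two differentials. We have $T_{n,n}=\M_m(A)$, and $\partial'\partial''h=D^*hD$ there. By the definition of the cup product \cite[V.3]{Br}, the class $\sq([\zeta])$ is represented, up to a sign depending only on $n$, by the functional which is $h\mapsto\langle h\zeta,\zeta\rangle$ on $T_{n,n}$ and zero in all other bidegrees.

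It remains to show that the $(n,n)$-components of the total cycles of degree $2n$ are exactly the solutions of $\partial'\partial''h=0$. If $(z_{p,q})$ is a cycle, then $\partial'z_{n,n}=\pm\partial''z_{n-1,n+1}$, so $\partial''\partial'z_{n,n}=0$.

Conversely, let $z_{n,n}=h$ be a solution. All $F_p$ are free, so the rows and columns of $T$ are exact in positive degrees. The element $\partial'h\in T_{n-1,n}$ is killed by $\partial''$, so it equals $\pm\partial''z_{n-1,n+1}$ for some $z_{n-1,n+1}$, with the sign required for a cycle. Then $\partial'z_{n-1,n+1}$ is again killed by $\partial''$, and we continue until we reach $T_{0,2n}$. The same construction with $\partial'$ and $\partial''$ interchanged gives the remaining components.
\end{proof}

\begin{remark}\label{odd}
The cup square is additive for orthogonal direct sums, and graded commutativity gives $\sq(\bar\alpha)=(-1)^n\sq(\alpha)$. So if $n$ is odd, the class $\alpha\oplus\bar\alpha\in H^n(\Gamma,H\oplus\bar H)$ always has cup square zero.
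\end{remark}

\section{Spectral Gaps and Cup Products}\label{spectral}

Let $\lambda$ be the infimum of the nonzero spectrum of $\Delta$ in $\M_k(C^*(\Gamma))$, where $C^*(\Gamma)$ is the full group $C^*$-algebra. For $\epsilon>0$, the matrix $\Delta^2-\epsilon\Delta$ is positive if and only if $\epsilon\leq\lambda$. A cocycle $\zeta$ is called \emph{harmonic} if $D^*\zeta=0$.

\begin{theorem}\label{gap}
The following statements are equivalent, where $H$ ranges over all unitary representations of $\Gamma$.
\begin{enumerate}
\item $\sq(\alpha)\neq0$ for all nonzero $\alpha\in H^n(\Gamma,H)$.
\item $\sq([\zeta])\neq0$ for all nonzero harmonic cocycles $\zeta\in H^m$.
\item $\Delta^2-\epsilon\Delta\in\Sigma^2\M_k(A)$ for some $\epsilon>0$.
\item There is a single class $z\in H_{2n}(\Gamma,\C)$ with $\sq(\alpha)(z)>0$ for all nonzero $\alpha\in H^n(\Gamma,H)$.
\item There is $\epsilon>0$ such that $\Delta+a\in\Sigma^2L$ for all $a\in(L^*L)^h$ with $\|a\|\leq\epsilon$.
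\end{enumerate}
If they hold, then $\lambda>0$. Moreover, (3) and (5) then hold for every $\epsilon\in(0,\lambda)$ and for no $\epsilon>\lambda$.
\end{theorem}
\begin{proof}
The implication $(4)\Rightarrow(1)$ is trivial. For $(1)\Rightarrow(2)$, note that a harmonic coboundary $\zeta=D\eta$ satisfies $\|\zeta\|^2=\langle\eta,D^*\zeta\rangle=0$.

Assume (2). By Proposition \ref{cup}, no isotropic $\zeta\neq0$ is harmonic. Since $\Delta^2=D^*(DD^*)D$, we get $\psi_\zeta(\Delta^2)=\|D^*\zeta\|^2>0$. By Theorem \ref{psatz}, $\Delta^2$ is an interior point of $\Sigma^2L$, and (3) follows.

Assume (3). Then $\lambda\geq\epsilon$, so $D$ has closed range in every representation, and every cohomology class has a harmonic representative. By Lemma \ref{face} we have $\Delta^2-\epsilon\Delta=D^*\sigma D$ with $\sigma\in\Sigma^2\M_m(A)$. The matrix $h=\epsilon+\sigma-DD^*$ therefore satisfies $D^*hD=0$. Let $z$ be the class given by Proposition \ref{cup}. For harmonic $\zeta$ we find
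$$\sq([\zeta])(z)=\langle h\zeta,\zeta\rangle\geq\epsilon\|\zeta\|^2,$$
which proves (4).

So (1)--(4) are equivalent. Assume they hold, and let $0<\epsilon<\lambda$. An isotropic $\zeta\neq0$ is a coboundary by (1), say $\zeta=D\eta$ with $\eta\perp\ker D$. For $a\in(L^*L)^h$ with $\|a\|\leq\epsilon$ we obtain
\begin{align*}
\psi_\zeta(\Delta+a)&=\langle(\Delta+a)\eta,\eta\rangle\geq(\lambda-\epsilon)\|\eta\|^2>0,\\
\psi_\zeta(\Delta^2-\epsilon\Delta)&=\langle(\Delta^2-\epsilon\Delta)\eta,\eta\rangle\geq(\lambda-\epsilon)\|\zeta\|^2>0.
\end{align*}
Theorem \ref{psatz} now gives (5) and (3) with this $\epsilon$.

Assume (5), and let $\zeta$ be harmonic and isotropic. Then $|\psi_\zeta(a)|\leq\epsilon^{-1}\|a\|\|\zeta\|^2$ on $(L^*L)^h$. Choose $c>0$ with $c\|\Delta\|\leq1$ and put
$$a_j=\Delta(1-c\Delta)^j=D^*(1-cDD^*)^jD.$$
Then $\|a_j\|\to0$, while $\psi_\zeta(a_j)=\|\zeta\|^2$. So $\zeta=0$, which is (2).

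Finally let $\epsilon>\lambda>0$. Then $\Delta^2-\epsilon\Delta$ is not even positive. There is also a real polynomial $p$ with $p(0)=0$, $\|p(\Delta)\|\leq\epsilon$ and $p(\lambda)>\lambda$. So (5) fails for $a=-p(\Delta)$.
\end{proof}

\begin{corollary}\label{vanishing}
Assume that $n$ is odd or that $H_{2n}(\Gamma,\C)=0$. Then $\Delta^2-\epsilon\Delta$ is a sum of squares for some $\epsilon>0$ if and only if $H^n(\Gamma,H)=0$ for all unitary representations $H$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{gap} with Remark \ref{odd}.
\end{proof}

\begin{remark}
Let $n=1$. Then Corollary \ref{vanishing} is Ozawa's theorem. For a Kazhdan group we have $L^*L=\omega(\Gamma)$, and (5) replaces the $\ell^1$-ball of \cite[Theorem 5.5]{NT} by a $C^*$-ball of optimal radius.

Remark \ref{odd} also shows that the hypothesis $H_2(\Gamma,\C)=0$ in that theorem is superfluous, as is implicit in \cite{Oz1}. Suppose $\Delta$ is an interior point for the $\ell^1$-norm, and let $\beta\colon\Gamma\to H$ be a $1$-cocycle. The vector $\zeta$ belonging to $\beta\oplus\bar\beta$ is isotropic, and $\psi_\zeta$ is $\ell^1$-bounded. Hence $2\|\beta(g)\|^2=\psi_\zeta(2-g-g^{-1})$ is bounded in $g$, and $\Gamma$ has property (T).
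\end{remark}

The next two examples show that the conditions of Theorem \ref{gap} lie strictly between a spectral gap and vanishing of cohomology.

\begin{example}\label{building}
Let $n\geq2$, and let $\Gamma$ be a torsion-free cocompact lattice in ${\rm SL}_{n+1}(\Q_p)$. It acts freely and cocompactly on a contractible building of dimension $n$, so $H_{2n}(\Gamma,\C)=0$. For large $p$, Garland's method gives $H^j(\Gamma,H)=0$ for $0<j<n$ and all unitary $H$ \cite{Ga,BSw}.

Let $D'$ be the matrix of the $(n-1)$-st differential. Then $\Delta+D'D'^*$ has trivial kernel in every representation, so it is bounded below by some $\delta>0$. Since $DD'=0$, we get $\lambda\geq\delta$.

On the other hand, $H^n(\Gamma,H)$ cannot vanish for all $H$. By Shapiro's lemma, every subgroup of finite index would then have Euler characteristic $1$, which is impossible because $\Gamma$ is infinite and residually finite. So $\Delta^2-\epsilon\Delta$ is positive for small $\epsilon>0$, and by Corollary \ref{vanishing} it is not a sum of squares for any $\epsilon>0$.
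\end{example}

\begin{example}
Let $n=2$, and let $\Gamma$ be a torsion-free cocompact lattice in ${\rm Sp}_{2g}(\R)$, $g\geq3$. In degrees below the rank $g$, the cohomology of $\Gamma$ vanishes for all unitary representations without invariant vectors \cite{BSa}. The space $H^2(\Gamma,\C)$ is spanned by the K\"ahler class $\kappa$ \cite{BW}. So every class in $H^2(\Gamma,H)$ has the form $\kappa\otimes v$ with $v$ invariant, and its cup square is $\|v\|^2\kappa^2$. Since $\kappa^2\neq0$, the matrix $\Delta^2-\epsilon\Delta$ is a sum of squares for small $\epsilon>0$, although $H^2(\Gamma,\C)\neq0$.
\end{example}

\section{Positive Elements for Kazhdan Groups}\label{kaz}

We now turn from matrices to elements of $\C[\Gamma]$ itself, and drop all finiteness assumptions. The idea is to find a left ideal with an isotropic cocycle in the trivial representation that is not a coboundary.

\begin{proposition}\label{cancel}
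Let $\Lambda$ be a group that is not locally finite. There is $x\in\Q[\Lambda]$ with $\aug(x)=0$ such that, for every group $\Gamma\supset\Lambda$ and every $h\in\C[\Gamma]$,
$$x^*hx\in\Sigma^2\C[\Gamma]\quad\Longrightarrow\quad\aug(h)\geq0.$$
\end{proposition}
\begin{proof}
Let $A=\C[\Gamma]$. We will find $x$, a column $b$ with $x\in L=A^mb$ and $A/L$ unitary, and an isotropic $\zeta$ with $\psi_\zeta(x^*hx)=\aug(h)$. This suffices: if $x^*hx$ is a sum of squares, then it lies in $\Sigma^2L$ by Lemma \ref{face}, and $\psi_\zeta$ is nonnegative there.

Suppose first that $\Lambda$ has an element $g$ of infinite order, and take $b=x=1-g$. The module $A/Ab=\C[\Gamma/\langle g\rangle]$ is unitary. As $b$ is neither a left nor a right zero divisor, every vector is isotropic. We take $\zeta=1$ in the trivial representation.

Now let $\Lambda$ be a torsion group. Choose $g_1,\dots,g_j$ generating an infinite subgroup $\Lambda_0$, with $j$ minimal. Then $K_1=\langle g_1,\dots,g_{j-1}\rangle$ and $K_2=\langle g_j\rangle$ are finite. Put
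$$p_i=\frac1{|K_i|}\sum_{g\in K_i}g,\qquad b=\begin{pmatrix}p_1\\p_2\end{pmatrix},\qquad x=p_1-p_2,\qquad \zeta=\begin{pmatrix}1\\0\end{pmatrix},$$
with $\zeta$ again in the trivial representation.

An element of $Ap_1\cap Ap_2$ is finitely supported and right invariant under $\Lambda_0$. So $Ap_1\cap Ap_2=0$, and likewise $p_1A\cap p_2A=0$. Thus $\sum_{i,l}p_ih_{il}p_l=0$ implies $p_1h_{11}p_1=0$, and hence $\aug(h_{11})=0$. This shows that $\zeta$ is isotropic, and clearly $\psi_\zeta(x^*hx)=\aug(h)$.

It remains to see that $A/L$ is unitary, where $L=Ap_1+Ap_2$. Let $Y$ be the graph with vertex set $\Gamma/K_1\sqcup\Gamma/K_2$ and one edge from $gK_1$ to $gK_2$ for each $g\in\Gamma$. Then $A$ is the space of finitely supported functions on the edges, and $L$ consists of the coboundaries of the finitely supported functions on the vertices. Each component of $Y$ is locally finite and quasi-isometric to $\Lambda_0$. By Stallings' theorem \cite{St}, a finitely generated group with more than one end splits over a finite subgroup, and so has an element of infinite order. Hence each component has exactly one end.

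Let $Z=\{z\in A\mid zp_1=zp_2=0\}$ be the space of finitely supported cycles of $Y$. It is orthogonal to $L$ in $\ell^2(\Gamma)$. Conversely, let $f\in A$ be orthogonal to $Z$. Then $f$ is the coboundary of a function $\phi$ on the vertices, and we may take $\phi=0$ on the components where $f$ vanishes. Each of the finitely many other components has one end, so $\phi$ is constant on it outside a finite set. Subtracting these constants shows that $f\in L$.

The left ideal $Z$ is generated by countably many elements $z_l\in\C[\Lambda_0]$, and $f$ is orthogonal to $Az_l$ if and only if $fz_l^*=0$. So $L$ is the annihilator of the vector $(c_lz_l^*)_l\in\bigoplus_l\ell^2(\Gamma)$, for sufficiently small $c_l>0$.
\end{proof}

Recall that a subgroup $\Lambda$ of a countable group $\Gamma$ has \emph{relative property (T)} if every $1$-cocycle of $\Gamma$ with unitary coefficients is bounded on $\Lambda$. For $\Lambda=\Gamma$ this is property (T), and it forces $\Gamma$ to be finitely generated \cite{BHV}.

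\begin{theorem}\label{kazhdan}
Let $\Lambda\subset\Gamma$ have relative property (T), and assume that $\Lambda$ is not locally finite. Let $x$ be as in Proposition \ref{cancel}. Then for a suitable finite set $S\subset\Gamma$ and a rational $\epsilon>0$, the element
$$a=x^*(\Delta_S-\epsilon)x\in\Q[\Gamma]$$
is positive, and is not a sum of squares in the group algebra of any group containing $\Gamma$. In particular, this applies to every infinite Kazhdan group $\Lambda=\Gamma$.
\end{theorem}
\begin{proof}
We first recall why there are $S$ and $\epsilon$ such that $\langle\Delta_S\eta,\eta\rangle\geq\epsilon\|\eta\|^2$ for all representations $H$ and all $\eta$ orthogonal to the $\Lambda$-invariant vectors. Otherwise, exhaust $\Gamma$ by an increasing sequence of finite sets $S_j$, and choose such vectors $\eta_j\in H_j$ with $\|\eta_j\|=j$ and $\|s\eta_j-\eta_j\|\leq2^{-j}$ for $s\in S_j$. Then $\beta(g)=(g\eta_j-\eta_j)_j$ is a cocycle with values in $\bigoplus H_j$. The closed convex hull of $\Lambda\eta_j$ contains $0$, so $\sup_{g\in\Lambda}\|\beta(g)\|\geq j$ for all $j$. This is a contradiction.

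Since $x\in\omega(\Lambda)$, the range of $x$ is orthogonal to the $\Lambda$-invariant vectors. Hence $a$ is positive. As $\aug(\Delta_S-\epsilon)=-\epsilon$, Proposition \ref{cancel} shows that $a$ is not a sum of squares.
\end{proof}

\begin{remark}
Clearing denominators gives an element of $\Z[\Gamma]$. If $g$ has infinite order in a Kazhdan group, the example is simply $(1-g)^*(\Delta_S-\epsilon)(1-g)$. This covers hyperbolic groups such as the cocompact lattices in ${\rm Sp}(m,1)$, $m\geq2$. In all cases $\psi_\zeta(a)=-\epsilon$, so Proposition \ref{infinitesimal} provides a generalized representation over the real closure of $\R(t)$ in which $a$ is not positive semidefinite.
\end{remark}

\section{Products and Normal Subgroups}\label{three}

In this section we call $\Gamma$ \emph{saturated} if every positive matrix over $A=\C[\Gamma]$ is a sum of squares. This property passes to subgroups, since restricting the coefficients to a subgroup preserves sums of squares. For many groups it can be checked on scalars.

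\begin{lemma}\label{scalar}
If $\Gamma$ contains a non-abelian free group and is not saturated, then some positive element of $\C[\Gamma]$ is not a sum of squares.
\end{lemma}
\begin{proof}
Let $a\in\M_k(A)$ be positive and not a sum of squares. Let $g_1,\dots,g_k$ freely generate a subgroup $F$, and let $b$ be the column $(g_i-1)_i$. Its entries are a basis of $\omega(F)$ over $\C[F]$. So $y\mapsto yb$ is injective on $A^k$, and its cokernel is the unitary module $\C[\Gamma/F]$. If the positive element $b^*ab$ were a sum of squares, Lemma \ref{face} would give $b^*ab=b^*\sigma b$ with $\sigma\in\Sigma^2\M_k(A)$. Cancelling $b$ and $b^*$ gives $a=\sigma$, a contradiction.
\end{proof}

Recall that $L\subset A^k$ is flat if and only if every matrix identity $rc=0$, with the rows of $c$ in $L$, comes from a factorization $c=vw$ with $rv=0$ and the rows of $w$ in $L$.

\begin{proposition}\label{flat}
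Let $\Gamma$ be saturated. Let $b$ and $e$ be matrices over $A$ such that $\ker b=\im e\subset H^k$ in every representation $H$. Then $L=\{x\in A^k\mid xe=0\}$ is flat.
\end{proposition}
\begin{proof}
The matrix $b^*b+ee^*$ has trivial kernel in every representation, so it is bounded below by some $\delta>0$. Let $c$ be an $l\times k$ matrix with $ce=0$, and let $rc=0$. Consider
$$a=\begin{pmatrix}\delta^{-1}b^*b&c^*\\c&cc^*\end{pmatrix}.$$
Write $\eta\in H^k$ as $\eta_0+\eta_1$ with $\eta_0\in\ker b=\im e$ and $\eta_1\in\ker e^*$. Then $c\eta_0=0$ and $\|b\eta\|^2\geq\delta\|\eta_1\|^2$. So the quadratic form of $a$ at $(\eta,\xi)$ is at least $\|\eta_1+c^*\xi\|^2$. Thus $a$ is positive, and hence a sum of squares.

Put $L'=\{y\in A^l\mid yr^*=0\}$. The rows of $a$ lie in $L\oplus L'$, and $A^{k+l}/(L\oplus L')$ embeds in a free module of finite rank. By Lemma \ref{face}, $a\in\Sigma^2(L\oplus L')$. The lower left block gives $c=\sum y_i^*x_i$ with $x_i\in L$ and $ry_i^*=0$, which is the required factorization.
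\end{proof}

Each of the two cases in the next theorem includes $\Z^3$.

\begin{theorem}\label{products}
A group is not saturated if it contains one of the following:
\begin{enumerate}
\item a direct product of three infinite finitely generated groups;
\item a finitely generated group with a finitely presented normal subgroup of infinite index that is not virtually free.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\Gamma$ is the subgroup in question, and we suppose that it is saturated. We use the following observation twice. If $S$ is a finite generating set of an infinite group and $\mu>0$, then $\mu+\Delta_S$ has an inverse in $\ell^1$. This inverse is given by a Neumann series with nonnegative coefficients, and it has infinite support. So $\mu+\Delta_S$ is not a zero divisor and has no one-sided inverse in the group algebra.

(1) Let $A_i$ be the group algebras of the three factors, $s_i=1+\Delta_{S_i}\in A_i$, and $W=\bigotimes A_i/A_is_i$. By the K\"unneth formula, the Koszul complex of $s_1,s_2,s_3$ is a free resolution of $W$. It becomes exact in every representation, where the $s_i$ are commuting invertible operators. By Proposition \ref{flat}, $W$ has flat dimension at most $2$. But the class of $1$ in $W^*=\bigotimes A_i/s_iA_i$ is nonzero and is killed by all $s_i$. So $\Tor_3^A(W^*,W)\neq0$, a contradiction.

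(2) Let $N$ be the normal subgroup, $Q=\Gamma/N$, and $S$ a finite generating set of $Q$. Inducing from $N$ gives a free resolution $P_\bullet\to\C[Q]$ over $A$, with $P_0,P_1,P_2$ of finite rank. Right multiplication by $\Delta_S$ on $\C[Q]$ lifts to a chain map $\Phi$. Choose $\mu>\|\Phi_j\|$ for $j=0,1,2$. The mapping cone $C_\bullet$ of $\mu+\Phi$ is a free resolution of
$$W=\C[Q]/\C[Q](\mu+\Delta_S)\neq0.$$
The cone of $\mu+\Phi$ on the truncated complex $P_2\to P_1\to P_0$ has the form
$$P_2\xrightarrow{\ r\ }C_2\xrightarrow{\ b\ }C_1\xrightarrow{\ e\ }C_0.$$
It becomes exact in every representation, since $\mu+\Phi_j$ is invertible there for $j\leq2$.

By Proposition \ref{flat}, the module $L=\{x\mid xe=0\}=C_2b$ is flat. Applied to $rb=0$, this gives a matrix $u$ with $ub=b$ and $ru=0$. In the regular representation, the columns of $u$ lie in $\ker r=\im b$. Hence $xb=0$ implies $xu=0$, and $xb\mapsto xu$ is a well-defined section of $C_2\to L$. So $L$ is projective, and $W$ has projective dimension at most $2$.

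As $N$ acts trivially on $W$, it has cohomological dimension at most $2$ over $\C$. A finitely generated group of dimension at most $1$ over $\C$ is virtually free \cite{Du}, so the dimension is exactly $2$. Being finitely presented, $N$ is then of type FP over $\C$. Therefore $H^2(N,\C[N])\neq0$, and $H^2(N,-)$ commutes with direct sums. It follows that
$$\Ext_A^2(\C[Q],A)=H^2(N,A)=\bigoplus_{gN\in Q}H^2(N,\C[gN])$$
is a nonzero free $\C[Q]$-module, since $Q$ permutes the summands freely. So $\mu+\Delta_S$ is not surjective on it. By the long exact sequence, its cokernel embeds in $\Ext_A^3(W,A)=0$, a contradiction.
\end{proof}

Case (1) applies to the first Grigorchuk group, which is an amenable torsion group. Case (2) applies to the fundamental groups of closed hyperbolic $3$-manifolds that fibre over the circle, and there Lemma \ref{scalar} gives an example in $\C[\Gamma]$ itself. For groups without non-abelian free subgroups, Theorem \ref{products} only provides matrices, in contrast to Theorem \ref{kazhdan}.

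These results do not amount to a classification of the saturated groups. Both cases of Theorem \ref{products} use a module of dimension at least three whose resolution becomes exact, in low degrees, in all unitary representations. We do not know how to find such a module from a hypothesis on the dimension of $\Gamma$ alone.

\begin{question}
Does every saturated group have homological dimension at most two over $\C$?
\end{question}

\end{document}
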